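\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathcal{F}_d}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mle}{\hat f_n}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\low}{\Omega_{\mathrm{low}}}

\title{A Short Proof of a Sample Complexity Bound for\\
Maximum Likelihood Estimation of Log-concave Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the maximum likelihood estimator (MLE) learns any
log-concave density on $\R^d$, within squared Hellinger loss $\eps$, from
$\tilde O_d((1/\eps)^{(d+2)/2})$ samples. The result contains the
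$\tilde O_d((1/\eps)^{(d+3)/2})$ bound of Carpenter, Diakonikolas,
Sidiropoulos and Stewart, including its explicit dependence on the dimension
and on the failure probability.

The proof uses no empirical process theory. We bound the failure probability
by the measure of a set of point configurations in $\R^{d+1}$, and we estimate
that measure by one union bound. The only theorem we quote is John's theorem
on ellipsoids. We do not recover the optimal exponent $(d+1)/2$, which is
known through a longer argument.
\end{abstract}

\section{Introduction}

\subsection{Background}

Shape constraints make it possible to estimate a density by maximum
likelihood without choosing a parametric model or a bandwidth. Since
Grenander's work on monotone densities~\cite{Gre56}, the idea has been applied
to many families. In more than one dimension, the most studied of these is the
family of log-concave densities, which contains the Gaussians and the uniform
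distributions on convex bodies. See~\cite{Sam25} for a recent survey.

\subsection{Our Results and Comparison to Prior Work}

Carpenter, Diakonikolas, Sidiropoulos and Stewart~\cite{CDSS18} proved the
first finite sample bound for the log-concave MLE in dimension $d\ge4$. They
showed that $\tilde O_d((1/\eps)^{(d+3)/2})$ samples suffice for squared
Hellinger loss $\eps$, where $\tilde O_d$ hides logarithmic factors and
factors depending on $d$. Their proof has two parts. The first reduces the
problem to uniform convergence of the empirical measure over all convex sets.
The second establishes this convergence by the VC inequality, using nested
inner and outer polytope approximations.

Kur, Dagan and Rakhlin~\cite{KDR19} and Han~\cite{Han21} later obtained the
optimal exponent $(d+1)/2$ for $d\ge4$. Their proofs keep the first part, and
replace the second by chaining together with bracketing entropy bounds for
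convex sets. This paper is about the following question:
\begin{center}
\emph{Can the theorem of~\cite{CDSS18} be proved directly, without any
uniform convergence result?}
\end{center}
We show that it can. Recall that the squared Hellinger distance between
densities $f$ and $g$ is
\[
h^2(f,g)=\frac12\int\big(\sqrt f-\sqrt g\big)^2=1-\int\sqrt{fg}.
\]

\begin{definition}[Log-concave Density]
A function $f:\R^d\to[0,\infty)$ is \emph{log-concave} if
$f(\lambda x+(1-\lambda)y)\ge f(x)^\lambda f(y)^{1-\lambda}$ for all
$x,y\in\R^d$ and $\lambda\in(0,1)$. We write $\F$ for the upper
semi-continuous log-concave probability densities on $\R^d$.
\end{definition}

\begin{definition}[Log-concave MLE]
Given independent samples $X_1,\dots,X_n$ from $f_0\in\F$, the \emph{MLE}
$\mle$ is the maximizer of $\prod_i f(X_i)$ over $f\in\F$.
\end{definition}

The MLE exists almost surely when $n>d$~\cite{CSS10}. The only property of it
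that we use is that its likelihood is at least that of $f_0$.

\begin{theorem}[Main Result]\label{thm:main}
For every $d\ge1$, $\eps\in(0,1)$ and $f_0\in\F$, a sample of size
$\tilde O_d((1/\eps)^{(d+2)/2})$ suffices to ensure that
$h^2(\mle,f_0)\le\eps$ with probability at least $9/10$.
\end{theorem}

Theorem~\ref{thm:detailed} below gives explicit constants and an arbitrary
failure probability. It improves on~\cite{CDSS18} by a factor of about
$\eps^{-1/2}$, and it is weaker than~\cite{KDR19,Han21} by about the same
factor. Our contribution is the simplicity of the proof.

\subsection{Related Work}

Kim and Samworth~\cite{KS16} proved that every estimator needs
$\Omega_d((1/\eps)^{(d+1)/2})$ samples when $d\ge2$, and that the MLE is
optimal up to logarithmic factors when $d\le3$. Diakonikolas, Kane and
Stewart~\cite{DKS17} gave an upper bound in every dimension for a different
estimator. The approach to the MLE through convex level sets goes back to the
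consistency proof of Schuhmacher and D\"umbgen~\cite{SD10}.

Our argument combines several known ideas. Integrating a maximized likelihood
over the sample space is due to Shtarkov~\cite{Sht87}. Controlling likelihood
ratios by majorants of small integral is central to the work of Wong and
Shen~\cite{WS95}. Mixing the estimator with the truth is a standard device for
convex models~\cite{vdG00}; we use geometric mixtures. Representing a
log-concave function by a convex set with an exponential weight is common in
sampling algorithms; see, e.g.,~\cite{KV25}.

Our union bound is the sample compression argument of Littlestone and
Warmuth~\cite{LW86}, and compression was applied to density estimation
in~\cite{ABH20}. Lemma~\ref{lem:kernel} is the polytope approximation of
Dudley~\cite{Dud74} and of Bronshteyn and Ivanov~\cite{BI75}, in the form
known as an $\eps$-kernel~\cite{AHV04}. We include its proof. Finally,
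Lemma~\ref{lem:main} is a relative of Brunel's deviation inequalities for
random polytopes~\cite{Bru20}.

\subsection{Technical Overview}

Suppose that $f\in\F$ is far from $f_0$ but has at least the same likelihood.
Then $g=\sqrt{ff_0}$ is log-concave and also has at least this likelihood,
while its integral $1-h^2(f,f_0)$ is noticeably less than one. If $f$ has a
high peak, we use $g=f^\lambda f_0^{1-\lambda}$ with a smaller $\lambda$
instead. In both cases $g$ lies below a fixed integrable function
(Lemma~\ref{lem:mix}). Hence we need neither a bound on the maximum of the MLE
nor a truncation of the sample.

The product $\prod_i g(x_i)$ is the measure of the ways to place one point
above each $x_i$ and below the graph of $\ln g$, when height $t$ has weight
$e^t$. By convexity, the hull of these $n$ points has weight at most $\int g$.
So the failure probability is at most the measure of the $n$-point
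configurations whose hull has small weight.

This measure is easy to bound (Lemma~\ref{lem:main}). Among the $n$ points
there are $k=\tilde O_d(\eps^{-d/2})$ whose hull, slightly enlarged, contains
all the others, apart from those in a fixed set of negligible weight. Once
these $k$ points are fixed, each remaining point ranges over a set of weight
$e^{-\eps/2}$. The factor $e^{-(n-k)\eps/2}$ pays for the choice of the $k$
points as soon as $n$ exceeds $k/\eps$ by a logarithmic factor.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states John's theorem.
Section~\ref{sec:main} derives the main result from Lemma~\ref{lem:main},
which is proved in Section~\ref{sec:lemma}. Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation and Definitions.}
We write $[n]=\{1,\dots,n\}$, $\conv$ for the convex hull, and $M_f=\sup f$.
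A point of $\R^{d+1}$ is written $(x,t)$ with $x\in\R^d$, and we call $t$ its
\emph{height}. Let $\mu$ be the measure $e^t\,dx\,dt$ on $\R^{d+1}$, and let
$\mu^n$ be its $n$-fold product. For a log-concave function $g$, the set
\[
K_g=\{(x,t): e^t\le g(x)\}
\]
is convex, and $\mu(K_g)=\int g$.

\medskip
\noindent\textbf{Minimal Ellipsoids.}
We use the following classical result.

\begin{theorem}[John~\cite{Joh48}; see also~\cite{Hen12}]\label{thm:john}
Let $Z$ be a finite set that affinely spans $\R^D$. There is a unique
ellipsoid $E(Z)$ of least volume containing $Z$, and:
\begin{itemize}
\item[(a)] $E(Z)$, shrunk by the factor $D$ about its center, lies in
$\conv Z$;
\item[(b)] $E(Z)=E(Z_0)$ for some $Z_0\subseteq Z$ with $|Z_0|\le D(D+3)/2$.
\end{itemize}
\end{theorem}

For a nonempty finite set $Y$, let $c_Y\in\conv Y$ be the center of its
minimal ellipsoid, taken within the affine hull of $Y$. For $\eta>0$ define
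the \emph{enlarged hull}
\[
Y^\eta=c_Y+(1+\eta)(\conv Y-c_Y),
\]
with $\emptyset^\eta=\emptyset$. This construction commutes with invertible
affine maps. It is semialgebraic in the points of $Y$, so the sets that we
define from it are Borel.

\section{Main Result: Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove the following explicit form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:detailed}
Let $d\ge1$, $\eps,\tau\in(0,1)$ and $f_0\in\F$. Put $\ell=d+\ln(1/\eps)$,
and suppose that
\begin{equation}\label{eq:n}
n\ \ge\ \left(\frac{2^{16}\,d\,\ell}{\eps}\right)^{(d+2)/2}
+\frac{4\ln(1/\tau)}{\eps}.
\end{equation}
Then, with probability at least $1-\tau$, every $f\in\F$ with
$\prod_i f(X_i)\ge\prod_i f_0(X_i)$ satisfies $h^2(f,f_0)\le\eps$. In
particular, $h^2(\mle,f_0)\le\eps$.
\end{theorem}

To compare this with~\cite{CDSS18}, let
$\Lambda=\max\{1,\ln(d/(\eps\tau))\}$. Since $\ell\le2d\Lambda$ and
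$\ln(1/\tau)\le\Lambda$, the right side of~\eqref{eq:n} is at most
$(2^{18}d^2\Lambda/\eps)^{(d+2)/2}$. The detailed theorem of~\cite{CDSS18}
asks for $(Cd^2\Lambda^3/\eps)^{(d+3)/2}$ samples, with $C$ a large universal
constant, so it follows from Theorem~\ref{thm:detailed}.\footnote{It is stated
there with $\ln(d/(\eps\tau))$ in place of $\Lambda$. This affects only the
constant, except when $d=1$ and $\eps\tau\to1$. In that limit the logarithm
tends to zero and has to be read as $\Lambda$.}

We begin with a standard consequence of log-concavity.

\begin{lemma}\label{lem:power}
If $f\in\F$ and $0<\lambda<1$, then $M_f<\infty$ and
$\int f^\lambda\le\lambda^{-d}M_f^{\lambda-1}$.
\end{lemma}

\begin{proof}
Integrating $f(x)^\lambda f(y)^{1-\lambda}\le f(\lambda x+(1-\lambda)y)$ over
$x$ gives $f(y)^{1-\lambda}\int f^\lambda\le\lambda^{-d}$. Take the supremum
over $y$.
\end{proof}

Rescaling $\R^d$ preserves log-concavity, likelihood ratios and Hellinger
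distances. We may therefore assume that $M_{f_0}=1$. For the rest of the paper
we set
\[
F=e^{d+1}\sqrt{f_0},\qquad \Omega=K_F,\qquad
k=\left(2^{16}d\ell/\eps\right)^{d/2}.
\]
Lemma~\ref{lem:power} with $\lambda=1/2$ and with $\lambda=1/4$ gives
\begin{equation}\label{eq:F}
\mu(\Omega)=\int F\le e^{d+1}2^d\le e^{3d},
\qquad
\int\sqrt F\le e^{(d+1)/2}4^d\le e^{3d}.
\end{equation}

The next lemma replaces a density far from $f_0$ by a function of small
integral lying below $F$.

\begin{lemma}\label{lem:mix}
Let $f\in\F$ satisfy $h^2(f,f_0)>\eps$. There is $\lambda\in(0,1/2]$ such that
the log-concave function $g=f^\lambda f_0^{1-\lambda}$ satisfies $g\le F$ and
$\int g\le e^{-\eps}$.
\end{lemma}

\begin{proof}
Write $M_f=e^{s(d+1)}$ and take $\lambda=1/\max\{2,s\}$. Then
$f^\lambda\le e^{d+1}$. Also $f_0^{1-\lambda}\le\sqrt{f_0}\le1$, so $g\le F$.
If $s\le2$, then $\int g=1-h^2(f,f_0)\le e^{-\eps}$. If $s>2$, then
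Lemma~\ref{lem:power} and the inequality $s\le e^{s-1}$ give
\[
\int g\le\int f^{1/s}\le s^d e^{-(s-1)(d+1)}\le e^{-(s-1)}\le e^{-\eps}.
\qedhere
\]
\end{proof}

Our main lemma says that configurations with a hull of small weight are rare.

\begin{lemma}\label{lem:main}
Let $\A=\big\{(p_1,\dots,p_n)\in\Omega^n:
\mu(\conv\{p_1,\dots,p_n\})\le e^{-\eps}\big\}$. Then
\[
\mu^n(\A)\le\exp(6\ell k-n\eps/4).
\]
\end{lemma}

We prove it in Section~\ref{sec:lemma}. The theorem now follows by a change of
measure.

\begin{proof}[Proof of Theorem~\ref{thm:detailed}]
For $\mathbf x=(x_1,\dots,x_n)\in(\R^d)^n$, define
\[
G(\mathbf x)=\int_{\R^n}\mathbf 1_{\A}\big((x_1,t_1),\dots,(x_n,t_n)\big)\,
e^{t_1+\dots+t_n}\,dt_1\cdots dt_n,
\]
so that $\int G=\mu^n(\A)$.

Suppose that the conclusion fails for the sample $\mathbf x$. That is, some
$f\in\F$ has $\prod_i f(x_i)\ge\prod_i f_0(x_i)$ and $h^2(f,f_0)>\eps$. Let
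$g=f^\lambda f_0^{1-\lambda}$ be given by Lemma~\ref{lem:mix}. Whenever
$e^{t_i}\le g(x_i)$ for all $i$, the points $(x_i,t_i)$ lie in the convex set
$K_g\subseteq\Omega$. Since $\mu(K_g)\le e^{-\eps}$, they form a configuration
in $\A$. Hence
\[
G(\mathbf x)\ \ge\ \prod_{i=1}^n\int_{e^t\le g(x_i)}e^t\,dt
\ =\ \prod_{i=1}^n g(x_i)\ \ge\ \prod_{i=1}^n f_0(x_i).
\]
Thus the conclusion can fail only on the Borel set
$B=\{\mathbf x:\prod_i f_0(x_i)\le G(\mathbf x)\}$, whose probability is
\[
\int_B\prod_{i=1}^n f_0(x_i)\,d\mathbf x\ \le\ \int G\ =\ \mu^n(\A)
\ \le\ \exp(6\ell k-n\eps/4).
\]
By~\eqref{eq:n} we have $n\ge(24\ell k+4\ln(1/\tau))/\eps$, so this is at most
$\tau$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

We first show that every finite set lies in the enlarged hull of a few of its
points.

\begin{lemma}\label{lem:kernel}
Let $D\ge2$ and $0<\eta\le1$. Every finite set $Z\subseteq\R^D$ has a subset
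$Y$ with $Z\subseteq Y^\eta$ and $|Y|\le(324D/\eta)^{(D-1)/2}$.
\end{lemma}

\begin{proof}
If $Z$ lies on a line, take its extreme points. Otherwise, since the bound
increases with $D$, we may pass to the affine hull and assume that $Z$ spans
$\R^D$. Choose coordinates in which $E(Z)$ is the unit ball. Let $Z_0$ be as
in Theorem~\ref{thm:john}(b), and put $\delta=2\sqrt{\eta/D}$.

For each unit vector $u$, choose $z_u\in Z$ maximizing $\ip{u}{\cdot}$. The
ray from $z_u$ in direction $u$ meets the sphere of radius $2$ at a point
$w_u=z_u+s_uu$, with $s_u\ge1$. Let $U$ be a maximal set of unit vectors whose
points $w_u$ are more than $\delta$ apart, and set
\[
Y=Z_0\cup\{z_u:u\in U\}.
\]
The balls of radius $\delta/2$ about the points $w_u$, $u\in U$, are disjoint
and lie in the shell between the radii $2-\delta/2$ and $2+\delta/2$.
Comparing volumes,
\[
|U|\le(4/\delta+1)^D-(4/\delta-1)^D\le2D(4/\delta+1)^{D-1}
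\le2D(9D/\eta)^{(D-1)/2}.
\]
Adding $|Z_0|\le D(D+3)/2$ gives $|Y|\le3D(9D/\eta)^{(D-1)/2}$. This implies
the stated bound, because $3D\le6^{D-1}$.

Now fix a unit vector $u$. By maximality, some $v\in U$ has
$\|w_u-w_v\|\le\delta$. The choice of $z_u$ and $z_v$ gives
$\ip{u}{z_u-z_v}\ge0\ge\ip{v}{z_u-z_v}$. Using $\ip ab\le\|a+b\|^2/4$, we get
\[
\ip{u}{z_u-z_v}\le\ip{s_uu-s_vv}{z_u-z_v}\le\frac{\|w_u-w_v\|^2}{4}
\le\frac\eta D.
\]
Since $Z_0\subseteq Y\subseteq Z$, the ellipsoid $E(Y)$ is also the unit ball.
Thus $c_Y=0$, and Theorem~\ref{thm:john}(a) gives
$\max_{y\in Y}\ip uy\ge1/D$. Therefore
\[
\max_{z\in Z}\ip uz\le\max_{y\in Y}\ip uy+\frac\eta D
\le(1+\eta)\max_{y\in Y}\ip uy.
\]
As this holds for every $u$, we have $Z\subseteq(1+\eta)\conv Y=Y^\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\eta=\eps/(64\ell)$, and let $\low$ be the part of $\Omega$ below height
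$-12\ell$. By~\eqref{eq:F},
\[
\mu(\low)=\int\min\{F,e^{-12\ell}\}\le e^{-6\ell}\int\sqrt F
\le e^{-3\ell}\le\eps/20.
\]

Call a finite set $Y\subseteq\Omega\setminus\low$ \emph{admissible} if
$\mu(\conv Y)\le e^{-\eps}$. The heights in its hull lie in $[-12\ell,d+1]$,
and $d+1\le2\ell$. So the dilation taking $\conv Y$ to $Y^\eta$ raises each
point by at most $14\ell\eta$. Its Jacobian is
$(1+\eta)^{d+1}\le e^{2\ell\eta}$. It therefore multiplies the measure $\mu$
of the hull by at most $e^{16\ell\eta}=e^{\eps/4}$. Consequently, every
admissible $Y$ satisfies
\begin{equation}\label{eq:small}
\mu(Y^\eta\cup\low)\le e^{-3\eps/4}+\eps/20\le e^{-\eps/2}.
\end{equation}

For $J\subseteq[n]$, let $\A_J$ consist of the configurations in $\Omega^n$
such that $Y=\{p_j:j\in J\}$ is admissible and $p_i\in Y^\eta\cup\low$ for all
$i\notin J$. Given a configuration in $\A$, apply Lemma~\ref{lem:kernel} with
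$D=d+1$ to those of its points that lie outside $\low$. The resulting set $Y$
is admissible, and $|Y|\le(324(d+1)/\eta)^{d/2}\le k$. Hence $\A$ is covered
by the sets $\A_J$ with $|J|\le k$.

For such a $J$, integrate first over the points $p_i$ with $i\notin J$,
using~\eqref{eq:small}, and then over the others, using~\eqref{eq:F}. This
gives
\[
\mu^n(\A_J)\le e^{-(n-|J|)\eps/2}\,e^{3d|J|}\le e^{4dk-n\eps/2}.
\]
The number of sets $J$ with $|J|\le k$ is at most
\[
(4/\eps)^k\sum_{J\subseteq[n]}(\eps/4)^{|J|}
=(4/\eps)^k(1+\eps/4)^n\le(4/\eps)^ke^{n\eps/4}.
\]
Multiplying the last two bounds and using $4e^{4d}/\eps\le e^{6\ell}$, we
obtain $\mu^n(\A)\le\exp(6\ell k-n\eps/4)$.
\end{proof}

\section{Conclusions}\label{sec:conc}

We proved a sample complexity bound for the log-concave MLE using a geometric
mixture, a change of measure and a union bound. The same proof covers
approximate maximizers. If we only require
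$\prod_i f(X_i)\ge e^{-\gamma}\prod_i f_0(X_i)$ for some $\gamma\ge0$, then,
because $\lambda\le1/2$ in Lemma~\ref{lem:mix}, the bound on the failure
probability grows by at most the factor $e^{\gamma/2}$.

Our exponent exceeds the optimal one by $1/2$ for $d\ge2$, because we
approximate convex sets in $\R^{d+1}$ and not in $\R^d$. Can an equally direct
argument reach the exponent $(d+1)/2$ of~\cite{KDR19,Han21}?

\end{document}
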